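\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand\E{\operatorname{\mathbb E}}
\newcommand\EE{\operatorname{\mathbb E^\dagger}}
\renewcommand\P{\operatorname{\mathbb P}}
\newcommand\Var{\operatorname{Var}}
\newcommand\Cov{\operatorname{Cov}}
\newcommand\Po{\operatorname{Po}}
\newcommand\aut{\operatorname{aut}}
\newcommand\dto{\overset{\mathrm d}{\longrightarrow}}
\newcommand\pto{\overset{\mathrm p}{\longrightarrow}}
\newcommand\dd{\mathbf d}
\newcommand\cC{\mathcal C}
\newcommand\cT{\mathcal T}
\newcommand\gl{\lambda}
\newcommand\gs{\sigma}
\newcommand\eps{\varepsilon}
\newcommand\NN[1]{\langle N\rangle_{#1}}

\title[A short proof of asymptotic normality]
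{A short proof of asymptotic normality in random graphs with given vertex degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{05C80, 60C05, 60F05}

\begin{document}

\begin{abstract}
We give a short proof of Janson's theorem on the small components of a random
graph with given degrees: the counts of tree components are jointly
asymptotically normal, the counts of unicyclic components are asymptotically
Poisson, and all moments converge, both in the configuration model and in the
uniform simple graph. In the spirit of Gao and Wormald's method of high
factorial moments, we write the moment generating function as a Poisson
average of an explicit function, and apply the law of large numbers. No
cumulants are needed, and passing to the simple graph only inserts a factor
that tends to 1.

As an application, we recover the central limit theorem for the giant component
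in both models.
\end{abstract}

\maketitle

\section{Introduction}\label{Sintro}

Let $\dd=(d_1,\dots,d_n)$ be a degree sequence. We study two random graphs with
these degrees: the multigraph $G^*(n,\dd)$ produced by the configuration model
of Bollob\'as \cite{Bollobas}, and the uniformly random simple graph
$G(n,\dd)$, which is $G^*(n,\dd)$ conditioned on being simple.

Barbour and R\"ollin \cite{BR} used Stein's method to prove asymptotic normality
of local statistics of $G^*(n,\dd)$, among them the number of components
isomorphic to a given tree, and deduced asymptotic normality of the size of the
giant component. Limit distributions need not survive conditioning, so the case
of $G(n,\dd)$ remained open until Janson \cite{Janson} found the joint limit of
the component counts in both models, with convergence of all moments. His proof
rests on a delicate bound for mixed cumulants of indicators in a random
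permutation. This is combined with estimates for unions of overlapping
subgraphs, to show that the tree counts are asymptotically independent of the
numbers of loops and double edges.

Two other routes to the simple graph have been found since. Janson
\cite{Switch} showed that repairing $G^*(n,\dd)$ by switchings gives an almost
uniform simple graph, which allows limit distributions proved for the
multigraph to be transferred. Imai \cite{Imai} developed Stein's method for
joint normal and Poisson approximation, and obtained error bounds for the trees
with two and three vertices. (Graphs with only degrees 1 and 2 had been
treated earlier in \cite{BdP}.)

The purpose of this note is to prove the theorem of \cite{Janson} by one short
calculation, which covers both models and all types of components at once.
To explain it, let $X$ count the components isomorphic to a fixed tree.
Distinct components are disjoint, so the factorial moments are given by an
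exact product formula. Write it as $\E(X)_r=m^rR(r)$, where $m$ is of order $n$.
The binomial theorem gives, for $z\ge0$,
\begin{equation}\label{idea}
 \E(1+z)^X=e^{mz}\E R(\xi),\qquad \xi\sim\Po(mz).
\end{equation}
For $z$ of order $n^{-1/2}$, the variable $\xi$ is concentrated at a value of
order $\sqrt n$, and there $R$ converges to the exponential of a quadratic.
This is the central limit theorem, variance included. For the simple graph, the
only change is that $R(r)$ is multiplied by the ratio of the probabilities of
being simple after and before $r$ copies of the tree are removed. That ratio
tends to 1 when $r=o(n)$.

That factorial moments of order $\sqrt n$ can determine a normal limit is an
idea of Gao and Wormald \cite{GW}. Multivariate versions are due to Hitczenko
and Wormald \cite{HW} and to Berzunza Ojeda, Holmgren and Janson \cite{BHJ}.
The latter apply it to fringe subtrees of random trees with given degrees, and
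theirs is the earlier argument closest to ours. We do not need these general
theorems, since \eqref{idea} is easy to use directly and also yields the
Poisson limits. For the small components we quote just two standard facts about
the configuration model: the asymptotic probability of being simple, and the
Azuma--Hoeffding inequality.

The results are stated in Section~\ref{Smain}, and the theorem on small
components is proved in Sections~\ref{Sconfig}--\ref{Spf}.
Sections~\ref{Sgiant} and~\ref{Svar} contain the application to the giant
component.

\begin{remark}
The proof gives a little more than \cite{Janson}: for the simple graph, it is
enough that the second moment of the degrees is bounded; see
Remark~\ref{Rbounded}. On the other hand, \cite{Janson} also has companion
results on non-isolated subtrees (under stronger moment assumptions) and on
random degrees, which we do not consider.
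\end{remark}

\section{Assumptions and notation}\label{Snot}

\subsection{Some notation}
For a multigraph $H$, we write $|H|$, $e(H)$ and $n_k(H)$ for its numbers of
vertices, edges, and vertices of degree $k$. An automorphism of $H$ permutes
the vertices and the half-edges, preserving incidence and the pairing of
half-edges into edges; $\aut(H)$ is the number of automorphisms. Small graphs
are considered up to isomorphism. The components of a random graph are
$\cC_1,\cC_2,\dots$, in decreasing order of their numbers of vertices.

Let $(x)_r:=x(x-1)\dotsm(x-r+1)$ and
\[
 \NN\ell:=(N-1)(N-3)\dotsm(N-2\ell+1).
\]
We set $0^0:=1$. Limits are taken as $n\to\infty$, and $n$ is tacitly large;
w.h.p.\ means with probability $1-o(1)$. The letter $C$ denotes various
constants independent of $n$.

\subsection{Basic assumptions}
The sequence $\dd$ depends on $n$. Let $N:=\sum_i d_i$, which is even, and let
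$n_k$ be the number of $i$ with $d_i=k$. Throughout we assume:
\begin{itemize}
\item[(A1)] $n_k/n\to p_k=\P(D=k)$ for every $k\ge0$, where $D$ is a random
variable with $\mu:=\E D\in(0,\infty)$.
\item[(A2)] $N/n\to\mu$.
\end{itemize}
The following conditions are used only where stated.
\begin{itemize}
\item[(A3)] $n^{-1}\sum_i d_i^2\to\E D^2<\infty$.
\item[(A4)] $\E D(D-2)>0$ (the supercritical case).
\item[(A5)] $p_1>0$ and $p_0+p_1<1$.
\end{itemize}
Sums with $p_k$ in a denominator run over the $k$ with $p_k>0$.

\subsection{The corresponding branching process}
Let $\cT$ be the random tree in which the root has $D$ children and every other
vertex, independently, has $k-1$ children with probability $kp_k/\mu$. For a
finite unrooted tree $T$, let $p_T$ be the probability that $\cT$, with its root
forgotten, is isomorphic to $T$. Write $\EE g(\cT):=\sum_T p_Tg(T)$.

Let $f(z):=\E z^D$. Under (A4), the equation $f'(\zeta)=\mu\zeta$ has a unique
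root $\zeta\in[0,1)$. This is the probability that a given child of the root has
finitely many descendants, so $\P(|\cT|<\infty)=f(\zeta)<1$.

\section{Main results}\label{Smain}

The four theorems below are Theorems 3.2, 3.9, 3.17 and 3.16 of \cite{Janson}.

\subsection{Small components}
For a connected multigraph $H$, let $X_H$ be the number of components isomorphic
to $H$, and put
\begin{equation}\label{gl}
 \gl_H:=\frac{\mu^{-e(H)}}{\aut(H)}\prod_k(k!\,p_k)^{n_k(H)}.
\end{equation}
Thus $\gl_H>0$ exactly when $p_k>0$ for every degree $k$ occurring in $H$.
For trees $T$ and $T'$, put
\begin{equation}\label{gs}
 \gs_{T,T'}:=\delta_{T,T'}\gl_T+\gl_T\gl_{T'}
 \Bigl(\frac{2e(T)e(T')}{\mu}-\sum_k\frac{n_k(T)n_k(T')}{p_k}\Bigr).
\end{equation}

\begin{theorem}[\cite{Janson}, partly \cite{BR}]\label{T1}
Assume \textup{(A1)--(A2)}. The following hold for $G^*(n,\dd)$.
\begin{enumerate}
\item[(i)] If $H$ is a tree, then $\E X_H/n\to\gl_H=p_H/|H|$ and
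\[
 (X_H-\E X_H)/\sqrt n\dto N(0,\gs_{H,H}).
\]
\item[(ii)] If $H$ is connected and $e(H)=|H|$, then $X_H\dto\Po(\gl_H)$.
\item[(iii)] If $H$ is connected and $e(H)>|H|$, then $X_H=0$ w.h.p.
\item[(iv)] For any finite family of distinct $H$, these limits hold jointly,
with convergence of all mixed moments. The limits in \textup{(i)} are jointly
normal with covariances $\gs_{T,T'}$; in particular,
$\Cov(X_T,X_{T'})=n\gs_{T,T'}+o(n)$. The Poisson limits are independent of one
another and of the normal vector.
\item[(v)] Assume also \textup{(A5)}. For any finite family of distinct trees
with $|T|>1$ and $\gl_T>0$, the matrix $(\gs_{T,T'})$ is non-singular. In
particular, if $|T|>1$, then $\gs_{T,T}>0$ if and only if $\gl_T>0$.
\end{enumerate}
\end{theorem}

\begin{theorem}[\cite{Janson}]\label{T2}
Assume \textup{(A1)--(A3)}. For simple graphs $H$, all conclusions of
Theorem~\ref{T1} hold for $G(n,\dd)$ as well. Moreover, if $H$ is a tree, then
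the values of $\E X_H$ in the two models differ by $o(\sqrt n)$.
\end{theorem}

We treat the two models together. The \emph{multigraph case} means
$G^*(n,\dd)$ under (A1)--(A2). The \emph{simple case} means $G(n,\dd)$ under
(A1)--(A3), with only simple $H$ considered.

\subsection{Giant component}
\begin{theorem}[\cite{Janson}]\label{T3}
Consider either case, and assume \textup{(A4)}. Let $\psi$ be a real function of
connected multigraphs with $\psi(H)=O(e(H)^\gamma+1)$ for some $\gamma\ge0$, and
let $\Psi:=\sum_{j\ge2}|\cC_j|\psi(\cC_j)$. Then
\[
 \frac{\E\Psi}{n}\to\EE\psi(\cT),\qquad
 \frac{\Var\Psi}{n}\to\gs_\psi^2,\qquad
 \frac{\Psi-\E\Psi}{\sqrt n}\dto N(0,\gs_\psi^2),
\]
where, with all sums absolutely convergent,
\begin{align*}
 \gs_\psi^2&:=\sum_{T,T'}|T||T'|\psi(T)\psi(T')\gs_{T,T'}\\
 &\phantom:=\EE\bigl[|\cT|\psi(\cT)^2\bigr]
 +\frac2\mu\bigl(\EE[e(\cT)\psi(\cT)]\bigr)^2
 -\sum_k\frac{\bigl(\EE[n_k(\cT)\psi(\cT)]\bigr)^2}{p_k}.
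\end{align*}
\end{theorem}

\begin{theorem}[\cite{Janson}, partly \cite{BN,BR}]\label{T4}
Consider either case, and assume \textup{(A4)--(A5)}. Then
$(|\cC_1|-\E|\cC_1|)/\sqrt n\dto N(0,\gs^2)$ and $\Var|\cC_1|/n\to\gs^2>0$,
where, with $\beta:=\mu/(\mu-f''(\zeta))$,
\begin{multline}\label{giantvar}
 \gs^2=f(\zeta)+\beta\mu\zeta^2+2\beta^2\mu\zeta^4
 -f(\zeta^2)-2\beta\zeta^2f'(\zeta^2)\\
 -\beta^2\bigl(\zeta^4f''(\zeta^2)+\zeta^2f'(\zeta^2)\bigr).
\end{multline}
\end{theorem}

\section{The configuration model}\label{Sconfig}

Vertex $i$ carries $d_i$ half-edges, and $G^*(n,\dd)$ is obtained from a
uniformly random pairing of all $N$ half-edges. Any $\ell$ given disjoint pairs
occur with probability $1/\NN\ell$. Let $\pi(\dd)$ be the probability that the
resulting multigraph is simple.

In Sections \ref{Sconfig}--\ref{Spf} we fix distinct connected multigraphs
$H_1,\dots,H_s$, and write $X_i:=X_{H_i}$ and $\gl_i:=\gl_{H_i}$. Let
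\begin{equation}\label{m}
 m_i:=\frac{N^{-e(H_i)}}{\aut(H_i)}\prod_k(k!\,n_k)^{n_k(H_i)}
 =n^{|H_i|-e(H_i)}\bigl(\gl_i+o(1)\bigr).
\end{equation}
For a vector $r=(r_1,\dots,r_s)$ of non-negative integers, the disjoint union of
$r_i$ copies of each $H_i$ has
\[
 \ell=\ell(r):=\sum_i r_ie(H_i)\qquad\text{and}\qquad
 u_k=u_k(r):=\sum_i r_in_k(H_i)
\]
edges and vertices of degree $k$, respectively. Call $r$ \emph{feasible} if
$u_k\le n_k$ for all $k$. Then $\ell\le N/2$, and we let $\dd^r$ be $\dd$ with
$u_k$ entries equal to $k$ deleted, for each $k$. Set $\rho(r):=1$ in the
multigraph case and $\rho(r):=\pi(\dd^r)/\pi(\dd)$ in the simple case, and define
\begin{equation}\label{R}
 R(r):=\rho(r)\,\frac{N^\ell}{\NN\ell}\prod_k\frac{(n_k)_{u_k}}{n_k^{u_k}}.
\end{equation}
If $r$ is not feasible, let $R(r):=0$.

\begin{lemma}\label{Lfac}
In both cases, $\E\prod_i(X_i)_{r_i}=R(r)\prod_i m_i^{r_i}$ for every $r$.
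\end{lemma}

\begin{proof}
Both sides vanish unless $r$ is feasible. Let $F$ be the disjoint union above,
with labelled vertices and half-edges. A \emph{placement} of $F$ is a
degree-preserving injection of its vertices into $\{1,\dots,n\}$, together with
a bijection of the half-edges at each vertex to those at its image. There are
$\prod_k k!^{u_k}(n_k)_{u_k}$ placements. Each prescribes $\ell$ pairs of
half-edges, and thus occurs in $G^*(n,\dd)$ with probability $1/\NN\ell$.

Given that a placement occurs, the rest of the graph is a configuration model
with degrees $\dd^r$. So if $F$ is simple, the whole graph is simple with
conditional probability $\pi(\dd^r)$. Hence, in both cases, a placement occurs
with probability $\rho(r)/\NN\ell$.

Finally, a placement that occurs amounts to an ordered choice of $r_i$ distinct
components isomorphic to $H_i$, for each $i$, with an isomorphism onto each of
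them. There are $\prod_i\aut(H_i)^{r_i}(X_i)_{r_i}$ such choices. Therefore
\begin{equation}\label{raw}
 \E\prod_i(X_i)_{r_i}
 =\frac{\rho(r)}{\NN\ell}\,
 \frac{\prod_k k!^{u_k}(n_k)_{u_k}}{\prod_i\aut(H_i)^{r_i}},
\end{equation}
which is the assertion.
\end{proof}

The next lemma contains everything that we need about simplicity.

\begin{lemma}\label{Lsimple}
In the simple case, $\liminf\pi(\dd)>0$, and thus $\rho(r)\le C$. Furthermore,
$\rho(r)\to1$ uniformly for feasible $r$ with $\sum_i r_i\le n^{3/4}$.
\end{lemma}

\begin{proof}
We use the classical formula \cite[Corollary 1.5]{Simple}: for any degree
sequences with $N\to\infty$ and $\max_i d_i=o(\sqrt N)$,
\[
 \pi(\dd)=e^{-\Lambda-\Lambda^2}+o(1),\qquad
 \Lambda:=\frac1{2N}\sum_i d_i(d_i-1).
\]
By (A1)--(A3), $\max_i d_i=o(\sqrt N)$ and $\Lambda\to\E D(D-1)/(2\mu)$. Both
facts remain true after deleting $o(n)$ vertices of bounded degrees. Hence
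$\pi(\dd)$ and $\pi(\dd^r)$ have the same positive limit for any sequence
$r=r(n)$ in the stated range.
\end{proof}

\begin{lemma}\label{Lconc}
In both cases, if $H_i$ is a tree and $\theta>0$ is fixed, then
$\E\exp\bigl(\theta|X_i-m_i|/\sqrt n\bigr)=O(1)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{Lsimple}, it suffices to treat the multigraph. A \emph{switching}
replaces two pairs $\{a,b\},\{c,d\}$ by $\{a,c\},\{b,d\}$. It destroys at most
two components and creates at most two, so it changes $X_i$ by at most 2. For
any function of the pairing with this property, the Azuma--Hoeffding inequality
gives \cite[Lemma 8]{BolRio}
\[
 \P\bigl(|X_i-\E X_i|\ge x\bigr)\le2e^{-x^2/(8N)},\qquad x\ge0.
\]
Moreover, $\E X_i=m_i+O(1)$. This follows from \eqref{raw} with $r$ a unit
vector, since then $\prod_k(n_k)_{u_k}=\prod_k n_k^{u_k}+O(n^{e(H_i)})$ and
$\NN\ell=N^\ell(1+O(1/n))$.
\end{proof}

\section{The main lemma}\label{Slemma}

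For a real function $w$ on trees with finite support, let
\[
 b_k:=\sum_T\gl_Tw(T)n_k(T),\qquad B:=\sum_T\gl_Tw(T)e(T).
\]
By \eqref{gs},
\begin{equation}\label{Q}
 Q(w):=\sum_{T,T'}\gs_{T,T'}w(T)w(T')
 =\sum_T\gl_Tw(T)^2+\frac{2B^2}\mu-\sum_k\frac{b_k^2}{p_k}.
\end{equation}

Let $I$ be the set of $i$ such that $H_i$ is a tree. For $i\in I$, put
$W_i:=(X_i-m_i)/\sqrt n$. For $i\notin I$, put $W_i:=X_i$ and $\nu_i:=\lim m_i$.
By \eqref{m}, $\nu_i=\gl_i$ if $e(H_i)=|H_i|$, and $\nu_i=0$ if $e(H_i)>|H_i|$.

\begin{lemma}\label{Lmain}
In both cases, for fixed $t_1,\dots,t_s\ge0$,
\begin{equation}\label{mgf}
 \E\exp\Bigl(\sum_i t_iW_i\Bigr)\to
 \exp\Bigl(\frac12\sum_{i,j\in I}\gs_{H_i,H_j}t_it_j
 +\sum_{i\notin I}\nu_i(e^{t_i}-1)\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
Let $z_i:=e^{t_i/\sqrt n}-1$ for $i\in I$ and $z_i:=e^{t_i}-1$ for $i\notin I$.
Let $\xi=(\xi_1,\dots,\xi_s)$ have independent coordinates
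$\xi_i\sim\Po(m_iz_i)$. By the binomial theorem and Lemma~\ref{Lfac},
\[
 \E\prod_i(1+z_i)^{X_i}
 =\sum_r R(r)\prod_i\frac{(m_iz_i)^{r_i}}{r_i!}
 =\exp\Bigl(\sum_i m_iz_i\Bigr)\E R(\xi).
\]
Hence the left-hand side of \eqref{mgf} equals
\[
 \exp\Bigl(\sum_{i\in I}m_i\bigl(e^{t_i/\sqrt n}-1-t_i/\sqrt n\bigr)
 +\sum_{i\notin I}m_i(e^{t_i}-1)\Bigr)\E R(\xi).
\]
The term with index $i\in I$ tends to $\gl_it_i^2/2$. Define $w(H_i):=t_i$ for
$i\in I$, and $w:=0$ on all other trees. By \eqref{Q}, it remains to show that
\begin{equation}\label{goal}
 \E R(\xi)\to\exp\Bigl(\frac{B^2}\mu-\sum_k\frac{b_k^2}{2p_k}\Bigr).
\end{equation}

\emph{Step 1: convergence in probability.}
By \eqref{m} and Chebyshev's inequality, $\xi_i/\sqrt n$ tends in probability to
$\gl_it_i$ if $i\in I$, and to 0 otherwise. So $L:=\ell(\xi)$ and
$U_k:=u_k(\xi)$ satisfy $L/\sqrt n\pto B$ and $U_k/\sqrt n\pto b_k$. Only the
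finitely many degrees $k$ that occur in some $H_i$ matter. For
$\ell,u=O(\sqrt n)$ and $p_k>0$, the expansion $\log(1-x)=-x+O(x^2)$ gives
\[
 \log\frac{N^\ell}{\NN\ell}=\frac{\ell^2}N+O(n^{-1/2}),\qquad
 \log\frac{(n_k)_u}{n_k^u}=-\frac{u^2}{2n_k}+O(n^{-1/2}).
\]
The corresponding factors of $R(\xi)$ in \eqref{R} therefore tend in probability
to $e^{B^2/\mu}$ and $e^{-b_k^2/(2p_k)}$.

If $p_k=0$, the factor $(n_k)_{U_k}/n_k^{U_k}$ tends to 1 in probability.
Indeed, \eqref{m} gives $m_iz_i=O(n_k/\sqrt n)$ whenever $n_k(H_i)>0$. Thus
$U_k=0$ if $n_k=0$. Otherwise $\E U_k^2=O(n_k/\sqrt n+n_k^2/n)=o(n_k)$, and the
factor lies between $1-U_k^2/n_k$ and 1.

In particular, $\xi$ is feasible w.h.p., and $\rho(\xi)\pto1$ by
Lemma~\ref{Lsimple}. So $R(\xi)$ tends in probability to the right-hand side of
\eqref{goal}.

\emph{Step 2: convergence of the mean.}
Let $y:=2\ell/N\le1$. The convex function $-\log(1-x)$ is at most its average
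over an interval centred at $x$. Applying this at $x=(2j-1)/N$ for
$1\le j\le\ell$, we get
\[
 \log\frac{N^\ell}{\NN\ell}
 \le-\frac N2\int_0^y\log(1-x)\,dx
 =\frac N2\sum_{j\ge1}\frac{y^{j+1}}{j(j+1)}
 \le\frac{2\ell^2}N\le\ell.
\]
The other factors in \eqref{R} are bounded, so $R(\xi)\le Ce^{2L^2/N}$ and
$R(\xi)\le Ce^L$. By the first bound, $R(\xi)$ is uniformly bounded on the event
$L\le A\sqrt n$, for any fixed $A$. By the second,
\begin{align*}
 \E\bigl[R(\xi);\,L>A\sqrt n\bigr]
 &\le Ce^{-A\sqrt n}\E e^{2L}\\
 &=C\exp\Bigl(-A\sqrt n+\sum_i m_iz_i\bigl(e^{2e(H_i)}-1\bigr)\Bigr).
\end{align*}
This tends to 0 for a sufficiently large $A>B$, because $m_iz_i=O(\sqrt n)$.
Now \eqref{goal} follows from Step 1 by bounded convergence.
\end{proof}

\section{Proofs of Theorems \ref{T1} and \ref{T2}}\label{Spf}

\emph{The limits.}
We have $\E e^{\theta|W_i|}=O(1)$ for all $i$ and all $\theta>0$, by
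Lemma~\ref{Lconc} if $i\in I$ and by Lemma~\ref{Lmain} otherwise. Hence
$(W_1,\dots,W_s)$ is tight. Along any subsequence where it converges in
distribution, all mixed moments converge, and so does the moment generating
function at every point of $\mathbb R^s$.

The moment generating function of such a limit is finite everywhere, and thus
analytic. It agrees with the right-hand side of \eqref{mgf} on $[0,\infty)^s$,
and therefore on $\mathbb R^s$. So every subsequential limit consists of a
centred normal vector with covariances $\gs_{H_i,H_j}$ and variables
$\Po(\nu_i)$, independent of it and of each other. The full sequence
consequently converges to this limit, with all mixed moments.

In particular, $\E W_i\to0$ for $i\in I$, that is,
\[
 \E X_i=m_i+o(\sqrt n).
\]
We may thus centre at $\E X_i$ instead of $m_i$, and $\E X_i/n\to\gl_i$. Since
$m_i$ is the same in both models, we also obtain the last assertion of
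Theorem~\ref{T2}. This proves (i)--(iv) in both cases, apart from the identity
$p_H=|H|\gl_H$. That identity and (v) concern only the limiting constants.

\smallskip
\emph{The identity $p_H=|H|\gl_H$.}
Choose a root $o$ in the tree $H$, and write $d(v)$ for the degrees in $H$.
There are $d(o)!\prod_{v\ne o}(d(v)-1)!$ ways to order the children of all
vertices. Each gives an ordered rooted tree, which $\cT$ equals with probability
$p_{d(o)}\prod_{v\ne o}\bigl(d(v)p_{d(v)}/\mu\bigr)$. The product of these two
numbers is $\aut(H)\gl_H$. Now sum over $o$, and note that every ordered rooted
tree of shape $H$ arises from exactly $\aut(H)$ choices of root and orders.

\smallskip
\emph{Non-singularity.}
We use the argument of \cite[Lemma 7.3]{Janson}. The form $Q$ in \eqref{Q} is
non-negative, since $(\gs_{T,T'})$ is a covariance matrix. So if $Q(w)=0$, then
$\sum_{T'}\gs_{T,T'}w(T')=0$ for every tree $T$. By \eqref{gs} and
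$2e(T)=\sum_k kn_k(T)$, this means that
\begin{equation}\label{kernel}
 w(T)=\sum_k a_kn_k(T)\quad\text{whenever }\gl_T>0,
 \qquad a_k:=\frac{b_k}{p_k}-\frac{kB}\mu.
\end{equation}
Let $|T|>1$ and $\gl_T>0$, and use (A5) to choose $k\ge2$ with $p_k>0$. Starting
from $T_0:=T$, form $T_{j+1}$ by attaching $k-1$ new leaves to a leaf of $T_j$.
Then $\gl_{T_j}>0$, and $w(T_j)$ is an affine function of $j$ by \eqref{kernel}.
It vanishes for large $j$, as $w$ has finite support. Hence $w(T)=0$, which
proves (v).
\qed

\section{Proof of Theorem \ref{T3}}\label{Sgiant}

We approximate $\Psi$ by a sum over components of bounded size, as in
\cite{BN,BR,Janson}; for Erd\H os--R\'enyi graphs, see Pittel \cite{Pittel}. The
first lemma is a standard exploration bound, cf.\ \cite[Lemma 9.4]{Janson}.

\begin{lemma}\label{Ltail}
Assume \textup{(A1)--(A2)} and \textup{(A4)}. There are $c,\eps>0$ such that,
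for large $n$ and all $\ell\le\eps n$, the expected number of components of
$G^*(n,\dd)$ with $\ell$ edges is at most $ne^{-c\ell}$.
\end{lemma}

\begin{proof}
By (A4), there are $K$ and $q_1,\dots,q_K\ge0$ with $\sum_k kq_k>2$, such that
$q_k<kp_k/\mu$ whenever $q_k>0$. Let $q_0:=1-\sum_{k=1}^Kq_k$. Choose $\theta>0$
so small that $e^{-c}:=\sum_{k=0}^Kq_ke^{\theta(2-k)}<1$.

Explore the component of a vertex $v$ by pairing, at each step, one unpaired
half-edge at a vertex already reached. Let $\eta_j$ be the degree of the new
vertex reached at step $j$, or 0 if there is none. The number of unpaired
half-edges at reached vertices then changes by $\eta_j-2$.

If $\eps$ is small and $n$ is large, then at each step $j\le\eps n$, given the
past, the probability that $\eta_j=k$ is at least
$\max\{0,k(n_k-\eps n)/N\}\ge q_k$ for $1\le k\le K$. So $e^{\theta(2-\eta_j)}$
has conditional mean at most $e^{-c}$. If the component has $\ell$ edges, then
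the exploration lasts $\ell$ steps and $\sum_{j\le\ell}(2-\eta_j)=d_v\ge0$. By
Markov's inequality, this has probability at most $e^{-c\ell}$. Sum over $v$.
\end{proof}

Decrease $\eps$ so that $\eps<(1-f(\zeta))/2$ and, for large $n$,
$4\eps n/N\le\min(c,\frac12)$. Let $w(H):=|H|\psi(H)$, and put
\[
 \Psi_\ell:=\sum_{e(H)=\ell}w(H)X_H,\qquad
 \Psi_{\le M}:=\sum_{\ell\le M}\Psi_\ell.
\]

\begin{lemma}\label{Lvar}
In both cases, $\E|\Psi_\ell|+\Var\Psi_\ell\le Cne^{-c\ell/2}$ for
$1\le\ell\le\eps n$.
\end{lemma}

\begin{proof}
Conditioning on simplicity multiplies an absolute mean or a variance by at most
$1/\pi(\dd)=O(1)$, so we consider the multigraph. Splitting $w$ into its
positive and negative parts, we may assume that $w\ge0$. The bound on the mean
follows from Lemma~\ref{Ltail}.

Write $\Psi_\ell=\sum_\alpha w_\alpha I_\alpha$, where $\alpha$ runs over the
sets of $\ell$ pairs that would form a component, $w_\alpha=O(\ell^{\gamma+1})$
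is the weight of that component, and $I_\alpha$ indicates that it occurs.
Distinct $\alpha$ and $\alpha'$ can occur together only if they are disjoint.
Since $\ell\le N/8$, it follows that
\[
 \E I_\alpha I_{\alpha'}\le\frac1{\NN{2\ell}}
 \le\Bigl(1+\frac{2\ell}{N-4\ell}\Bigr)^\ell\frac1{\NN\ell^2}
 \le e^{4\ell^2/N}\E I_\alpha\E I_{\alpha'}.
\]
Also $e^{4\ell^2/N}-1\le(4\ell^2/N)e^{c\ell}$. Hence Lemma~\ref{Ltail} gives
\[
 \Var\Psi_\ell\le\sum_\alpha w_\alpha^2\E I_\alpha
 +\frac{4\ell^2}Ne^{c\ell}(\E\Psi_\ell)^2
 \le C\ell^{2\gamma+4}ne^{-c\ell}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Like \cite{Janson}, we use the following result of Bollob\'as and Riordan
\cite[Theorem 2]{BolRio}. Assume (A1)--(A2) and $\P(D\ge3)>0$, the last of which
follows from (A4). Then in both models, for every $\delta>0$, the events
$\bigl||\cC_1|-n\P(|\cT|=\infty)\bigr|\ge\delta n$ and $|\cC_2|\ge\delta n$ have
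probability exponentially small in $n$.

By (A1)--(A2) the degrees are uniformly integrable, so for small $\delta$ any
$\delta n$ vertices have total degree at most $\eps n$. Thus, except with
exponentially small probability, $\cC_1$ is the only component with more than
$\eps n$ edges, and then $\Psi=\Psi_{\le\eps n}$. Both variables are bounded by
a power of $n$, so $\E(\Psi-\Psi_{\le\eps n})^2\to0$. Lemma~\ref{Lvar} and
Minkowski's inequality now give
\begin{equation}\label{trunc}
 \lim_{M\to\infty}\limsup_{n\to\infty}
 \frac{\E|\Psi-\Psi_{\le M}|+\Var(\Psi-\Psi_{\le M})}n=0.
\end{equation}

For fixed $M$, the variable $\Psi_{\le M}$ is a finite linear combination of the
$X_H$. Let $w_M$ be the restriction of $w$ to trees with at most $M$ edges. By
Theorems \ref{T1} and \ref{T2}, the three limits in Theorem~\ref{T3} hold for
$\Psi_{\le M}$, with the constants $\sum_T\gl_Tw_M(T)$ and $Q(w_M)$.

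Letting $n\to\infty$ in Lemma~\ref{Ltail} gives
$\sum_{e(T)=\ell}\gl_T\le e^{-c\ell}$. So $\sum_T\gl_Tw(T)$, and the first two
terms on the right of \eqref{Q}, converge absolutely. So does the third: the
inequality $Q(|w_M|)\ge0$ bounds it, for $|w_M|$, by the first two, and we let
$M\to\infty$ by monotone convergence. Hence \eqref{Q} holds for $w$, with
absolute convergence throughout, and $Q(w_M)\to Q(w)$. Since $p_T=|T|\gl_T$, we
have $\sum_T\gl_Tw(T)=\EE\psi(\cT)$, and the two sides of \eqref{Q} are the two
expressions for $\gs_\psi^2$.

By \eqref{trunc}, we may let $M\to\infty$ in all three limits; for the
convergence in distribution, this is the usual approximation theorem
\cite[Theorem 3.2]{Billingsley}.
\end{proof}

\section{The variance of the giant}\label{Svar}

\begin{proof}[Proof of Theorem \ref{T4}]
Apply Theorem~\ref{T3} with $\psi=1$, so that $w(T)=|T|$ and $\Psi=n-|\cC_1|$.
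It remains to evaluate $Q(w)$, which we do essentially as in
\cite[Section 11]{Janson}, and to show that it is positive.

By (A5), $\zeta>0$. The strictly convex function $f'(z)-\mu z$ vanishes at
$\zeta$ and at 1, so $f''(\zeta)<\mu$. We compute $b_k=\EE n_k(\cT)$ one
generation at a time, following the path from the root to a vertex of degree $k$
and requiring all branches off the path to be finite. This gives
\[
 b_k=p_k\zeta^k+\sum_{j\ge1}f'(\zeta)
 \Bigl(\frac{f''(\zeta)}\mu\Bigr)^{j-1}\frac{kp_k\zeta^{k-1}}\mu
 =p_k\zeta^k(1+\beta k).
\]
Summing over $k$, we get $\EE|\cT|=f(\zeta)+\beta\mu\zeta^2$, and thus
$B=\EE(|\cT|-1)=\beta\mu\zeta^2$. Hence
\[
 Q(w)=f(\zeta)+\beta\mu\zeta^2+2\beta^2\mu\zeta^4
 -\sum_k p_k\zeta^{2k}(1+\beta k)^2,
\]
which is \eqref{giantvar}.

Suppose that $Q(w)=0$. The form $Q$ is non-negative on all polynomially bounded
functions, so \eqref{kernel} holds for $w$. By (A4), choose $k\ge3$ with
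$p_k>0$. Applied to a single edge and to the star with $k$ leaves,
\eqref{kernel} gives $a_1=1$ and $a_k=1$. But
$a_k=\zeta^k+\beta k(\zeta^k-\zeta^2)<1$, a contradiction.
\end{proof}

\begin{remark}\label{Rbounded}
In all four theorems, (A3) can be weakened to $\sum_i d_i^2=O(n)$. This was left
open in \cite[Remark 2.4]{Janson}. We used (A3) only in Lemma~\ref{Lsimple}, so
it suffices to check that lemma.

Let $x_i:=d_i(d_i-1)/N$ and $g(x):=\sqrt x-\log(1+\sqrt x)$. By
\cite[Theorem 1.4]{Simple}, whenever $N\to\infty$,
\[
 \pi(\dd)=\exp\Bigl(-\frac12\sum_i x_i-\sum_{i<j}g(x_ix_j)\Bigr)+o(1).
\]
Here $g(0)=0$ and $0\le g'\le\frac12$, and $\sum_i x_i=O(1)$. So the exponent is
bounded. Deleting $o(n)$ vertices of bounded degrees replaces their $x_i$ by 0
and multiplies the others by a common factor $1+o(1)$. This changes $(x_i)_i$ by
$o(1)$ in $\ell^1$-norm, and hence changes the exponent by $o(1)$, as required.
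\end{remark}

\end{document}
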